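\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{hyperref}
\usepackage{enumitem}

\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}[prop]{Theorem}
\newtheorem{lem}[prop]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[prop]{Definition}
\newtheorem{rem}[prop]{\it Remark}
\newtheorem{emp}[prop]{}
\numberwithin{equation}{section}

\newcommand{\bP}{\mathbb{P}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bF}{\mathbb{F}}
\newcommand{\cO}{\mathcal{O}}

\begin{document}

\title[Hyperbolic Horikawa surfaces]{Hyperbolic Horikawa surfaces by smoothing one node at a time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Liu's theorem that Brody hyperbolic double planes with smooth branch curve exist in every even degree $d\geq 10$, and in no smaller degree. The same argument proves his theorem on double covers of Hirzebruch surfaces.
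\end{abstract}

\maketitle

\section{Introduction}

An \emph{entire curve} in a complex variety is a non-constant holomorphic map from $\bC$ to it, and a variety without entire curves is called \emph{Brody hyperbolic}. The Green-Griffiths-Lang conjecture predicts that the entire curves of a variety of general type all lie in one proper Zariski closed subset. McQuillan \cite{mcq98} confirmed this for surfaces with $c_1^2>c_2$. Horikawa surfaces are at the opposite end of the range of Chern numbers: the double plane with a smooth branch curve of degree $10$ has $c_1^2=8$ and $c_2=76$. Roulleau and Rousseau \cite{rr13} proved that a very general such double plane carries no curve of geometric genus at most $1$ (see \cite{any26} for other Horikawa surfaces). Brody hyperbolic examples were then found by Liu.

\begin{thm}[{\cite[Theorem 1.2]{liu18}}]\label{main}
For a positive even integer $d$, some smooth plane curve of degree $d$ is the branch curve of a Brody hyperbolic double cover of $\bP^2$ exactly when $d\geq 10$.
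\end{thm}

On the Hirzebruch surface $\bF_N\to\bP^1$, write $F$ for a fiber and $T$ for a section of self-intersection $N$.

\begin{thm}[{\cite[Theorem 1.3]{liu18}}]\label{main2}
For even integers $a,b$, some smooth curve in $|aF+bT|$ is the branch curve of a Brody hyperbolic double cover of $\bF_N$ exactly in the following cases:
\begin{itemize}
\item $N=0$, $a\geq 8$, $b\geq 8$;
\item $N\geq 1$, $a\geq 6$, $b\geq 8$.
\end{itemize}
\end{thm}

The purpose of this note is to give a simpler proof of both theorems. Call a set a \emph{barrier} if every entire curve in the ambient surface meets it. As in \cite{liu18}, the cover will be a small deformation $w^2=P^2+\varepsilon s$ of two copies of the base. It is hyperbolic provided that the curve $C=\{P=0\}$ is hyperbolic and $C\setminus\{s=0\}$ is a barrier. When $C$ is a union of lines, an argument of Duval gives an $s$ with the second property. The main task is to smooth the lines without losing that property.

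This task takes up most of \cite{liu18} (Sections 3 and 4). There, components are merged in pairs using blow-ups and the deformation theory of rational curves, with certain nodes pinned at fixed points. Pinning restricts the order of the mergers. A workable order is found through a theory of admissible contractions of weighted multigraphs, with four model graphs and five cases, and two more deformations then smooth the resulting rational curve.

We replace all of this by the following observation: \emph{if the other nodes are allowed to move, any single node can be smoothed at any stage.} Indeed, on a nodal plane curve of degree $m\geq 5$, a component of degree $k$ with the nodes removed has Euler characteristic $-k(m-3)\leq -2k$. Giving up one node fills in at most $k$ punctures, so the component stays hyperbolic. It follows that a suitable curve with the fewest nodes has no nodes at all (Proposition \ref{smooth}).
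\smallskip

\emph{Historical remark.} The outline of the construction is Liu's, and Lemma \ref{cover} is a variant of \cite[Lemma 5.1]{liu18}. Punctured barriers appear in the work of Shiffman and Zaidenberg \cite{sz02} under the name of hyperbolic non-percolation. Lemma \ref{puncture} is Duval's argument \cite{duv04,duv17}, which was developed by Huynh \cite{huy16}; it is quoted in \cite{liu18} and proved here. The idea of smoothing lines in stages, with the surviving nodes constraining the limit curves, is Zaidenberg's \cite{zai89}. The independent smoothing of nodes goes back to Severi \cite{sev21}. Our contribution is to combine the last two ideas with the count above. We also mention that a recent preprint of Guo, Hou and Xie \cite{ghx26} gives a proof of the Green-Griffiths-Lang conjecture for surfaces. Together with \cite{rr13} it also yields hyperbolic double planes with branch degree $10$, but through a long argument with jet differentials, currents and foliations, none of which is used here.
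\medskip

Section \ref{duval} punctures the arrangement and Section \ref{severi} smooths it. Section \ref{proofs} passes to the double cover and proves the two theorems.

\subsection*{Notation}
The letter $X$ denotes a smooth complex projective surface, and $Z(s)$ is the zero locus of a section $s$. A subset is \emph{hyperbolic} if it contains the image of no entire curve. Thus $A\subset X$ is a barrier when $X\setminus A$ is hyperbolic. A \emph{nodal curve} is a reduced, possibly reducible curve whose singular points, if any, are nodes. By \emph{Picard's theorem} we mean that a compact Riemann surface of genus $g$ with $n$ points removed is hyperbolic if $2g-2+n>0$.

\section{Duval's method}\label{duval}

All our limit arguments rest on two classical facts.

\begin{lem}\label{limit}
Let $(f_n)$ be a sequence of entire curves lying in a fixed compact subset of a complex manifold $M$.
\begin{enumerate}[label=(\alph*)]
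\item After passing to a subsequence and reparametrizing by affine maps, $(f_n)$ converges locally uniformly to an entire curve $f$.
\item Let $h_n\to h$ be a locally uniformly convergent sequence of holomorphic sections of a line bundle on an open set $U\subset M$. If $f_n$ avoids $Z(h_n)$ for all large $n$, then $h\circ f$ has no isolated zero in $f^{-1}(U)$.
\end{enumerate}
\end{lem}

\begin{proof}
Part (a) is Brody's lemma \cite{bro78}; see also \cite[Section 1]{duv17}. Part (b) is Hurwitz's theorem for $h_n\circ f_n\to h\circ f$ on a small disc.
\end{proof}

We call $f$ a \emph{Brody limit} of $(f_n)$. If the section $h$ in (b) is defined on all of $M$, the conclusion means that $f$ either lies in $Z(h)$ or avoids $Z(h)\cap U$.

\begin{lem}\label{puncture}
Let $C=C_1+\dots+C_m$ be a nodal curve on $X$ with smooth irreducible components $C_i$. Suppose that
\begin{enumerate}[label=(\alph*)]
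\item $C$ is a barrier;
\item each $C_i$ meets at least four other components;
\item each $|C_i|$ is base point free and contains another component of $C$.
\end{enumerate}
Then there is a section $s\in H^0(X,\cO(2C))$, vanishing at no node of $C$, such that $C\setminus Z(s)$ is a barrier.
\end{lem}

\begin{proof}
Put $Z_k(s):=Z(s)\cap(C_1\cup\dots\cup C_k)$. We show by induction on $k\leq m$ that $C\setminus Z_k(s)$ is a barrier for some $s$ vanishing at no node. For $k=0$, a general $s$ works.

Let $s$ be given for $k-1$, and put $Z:=Z_{k-1}(s)$ and $C':=C-C_k$. By (c) we have $C_k\sim C_l$ for some $l\neq k$. Let $h\in H^0(X,\cO(2C))$ have divisor $2(C'+C_l)$, so that $h$ vanishes exactly on $C'$, and set
\[
s_n:=h+s/n .
\]
On $C'$, which contains all the nodes, $s_n$ has the same zeros as $s$. Hence $s_n$ vanishes at no node, and $Z_k(s_n)\cap C'=Z$. Suppose that for every $n$ some entire curve $f_n$ avoids $C\setminus Z_k(s_n)$, and let $f$ be a Brody limit.

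Each $f_n$ avoids $C'\setminus Z$. By Lemma \ref{limit}(b), for each $i\neq k$ the curve $f$ either lies in $C_i$ or avoids $C_i\setminus Z$. If $f$ lay in some component $C_j$, it would therefore avoid $C_j\cap C_i$ for all $i\neq j,k$. By (b) these are at least three points of $C_j$, contrary to Picard's theorem. So $f$ lies in no component, and it avoids $C'\setminus Z$.

At a point of $C_k\setminus C'$ we have $h\neq 0$, so on a fixed neighborhood $s_n$ has no zeros for large $n$. There $f_n$ avoids $C_k$, and hence so does $f$. Altogether $f$ avoids the barrier $C\setminus Z$, which is absurd. Thus some $s_n$ works for $k$.
\end{proof}

\section{Smoothing one node at a time}\label{severi}

\begin{defn}
The nodes of a nodal curve $C\subset X$ are \emph{independent} if, for each node $p$, some member of $|C|$ passes through all the nodes except $p$. Equivalently, sections of $\cO(C)$ can take arbitrary values at the nodes.
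\end{defn}

We use the holomorphic Morse lemma with parameters (see \cite{agv85}) in the following form. Let $Q_\lambda$ be a holomorphic family of functions near $p\in\bC^2$, and let $p$ be a non-degenerate critical point of $Q_{\lambda_0}$. Then there is an arbitrarily small neighborhood $U$ of $p$ on which, for $\lambda$ near $\lambda_0$,
\[
Q_\lambda=x_\lambda y_\lambda+c(\lambda).
\]
Here $x_\lambda,y_\lambda,c$ depend holomorphically on $\lambda$, and $(x_\lambda,y_\lambda)$ maps $U$ biholomorphically onto a neighborhood of the origin, with $x_{\lambda_0}(p)=y_{\lambda_0}(p)=0$.

\begin{prop}\label{smooth}
Let $L$ be a line bundle on $X$ such that $K_X+L-2H$ is nef for some very ample $H$, and let $S\subset X$ be closed. Suppose that $|L|$ contains a nodal curve $C$ with the following property:
\begin{equation}\label{good}
\text{the nodes of $C$ are independent and lie outside $S$, and $C\setminus S$ is a barrier.}
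\end{equation}
Then $|L|$ contains a smooth hyperbolic curve with the same property.
\end{prop}

\begin{proof}
Among the nodal curves in $|L|$ satisfying \eqref{good}, take $C=Z(P)$ with the fewest nodes. Let $\Gamma$ be a component of $C$, with $\delta$ nodes of its own and with normalization $\tilde\Gamma$ of genus $g$. The number of points of $\tilde\Gamma$ over the nodes of $C$ is $\nu=2\delta+((C-\Gamma)\cdot\Gamma)$. By adjunction $2g-2=((K_X+\Gamma)\cdot\Gamma)-2\delta$, so
\begin{equation}\label{euler}
2g-2+\nu=((K_X+L)\cdot\Gamma)\geq 2(H\cdot\Gamma).
\end{equation}
If $C$ is smooth, this gives $g\geq 2$ and we are done. Suppose instead that $C$ has nodes $p_1,\dots,p_r$ with $r\geq 1$.

We first smooth $p_1$ alone, following Severi. Trivialize $L$ near each $p_i$ and apply the Morse lemma, with the section $Q\in H^0(X,L)$ itself as the parameter. For $Q$ near $P$ we obtain
\[
Q=x_{i,Q}\,y_{i,Q}+c_i(Q)
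\]
on disjoint neighborhoods $U_i\subset X\setminus S$ of the $p_i$. Differentiating in $Q$ at the point $p_i$ shows that the differential of $c_i$ at $P$ is $G\mapsto G(p_i)$. By independence, $(c_1,\dots,c_r)$ is a submersion at $P$. So for large $n$ there are sections $P_n\to P$ with
\[
c_1(P_n)=1/n,\qquad c_2(P_n)=\dots=c_r(P_n)=0.
\]
For large $n$ the curve $Z(P_n)$ is smooth on the compact set $X\setminus\bigcup U_i$, because $C$ is. It is smooth in $U_1$, and its only singularity in each other $U_i$ is one node, which tends to $p_i$. These $r-1$ nodes lie outside $S$. They are independent for large $n$, since surjectivity of the evaluation map is an open condition.

By the minimality of $r$, for each large $n$ some entire curve $f_n$ avoids $Z(P_n)\setminus S$. Let $f$ be a Brody limit. It meets the barrier $C\setminus S$, so by Lemma \ref{limit}(b) it lies in $C$, and hence in a component $\Gamma$.

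Moreover, $f$ avoids $p_2,\dots,p_r$. Indeed, if $f(z)=p_i$ with $i\geq 2$, then one of $x_{i,P}\circ f$ and $y_{i,P}\circ f$ has an isolated zero at $z$, since $f$ is not constant. This contradicts Lemma \ref{limit}(b), because $f_n$ avoids $Z(P_n)\cap U_i=Z(x_{i,P_n})\cup Z(y_{i,P_n})$.

Thus $f$ lifts to an entire curve in $\tilde\Gamma$ that avoids $\nu-\mu$ points, where $\mu$ is the multiplicity of $\Gamma$ at $p_1$. A multiplicity is at most the degree, so $\mu\leq(H\cdot\Gamma)$. Now \eqref{euler} gives $2g-2+\nu-\mu>0$, contrary to Picard's theorem.
\end{proof}

\section{Proofs}\label{proofs}

\begin{lem}\label{cover}
Let $L$ be a globally generated line bundle on $X$, and let $C=Z(P)\in|L|$ be a hyperbolic curve. Suppose that $C\setminus Z(s)$ is a barrier for some $s\in H^0(X,L^{\otimes2})$. Then some smooth curve in $|L^{\otimes 2}|$ is the branch curve of a hyperbolic double cover of $X$.
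\end{lem}

\begin{proof}
By Bertini's theorem, the sections with smooth zero divisor are dense in $H^0(X,L^{\otimes 2})$. So we may choose $s_n\to s$ such that $P^2+s_n/n$ defines a smooth curve. The corresponding double covers
\[
Y_n:\quad (w+P)(w-P)=s_n/n
\]
lie in a fixed compact subset of the total space of $L$, whose fiber coordinate is $w$. Suppose that each $Y_n$ contains an entire curve $f_n$. Let $f$ be a Brody limit, and let $\phi$ be its projection to $X$. One of $w-P$ and $w+P$ vanishes identically along $f$, and by the symmetry $w\mapsto -w$ we may assume it is $w-P$.

Then $\phi$ is non-constant, so $\phi(z)\in C\setminus Z(s)$ for some $z$. Since $C$ is hyperbolic, $z$ is an isolated zero of $(w+P)\circ f=2P\circ\phi$. On the other hand, $s_n$ has no zeros on a fixed neighborhood of $\phi(z)$ for large $n$. Over this neighborhood $w+P$ does not vanish on $Y_n$. This contradicts Lemma \ref{limit}(b).
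\end{proof}

For the ``only if'' parts, let $Y\to X$ be a double cover with branch curve $D$, and let $R\subset X$ be a smooth rational curve. By the Riemann-Hurwitz formula:
\begin{equation}\label{obstruction}
\parbox{0.82\textwidth}{if $R\subset D$, or if $D|_R$ has at most four points of odd multiplicity, then $Y$ contains a curve of geometric genus at most $1$ over $R$, so $Y$ is not hyperbolic.}
\end{equation}

\begin{emp}[\textit{Proof of Theorem \ref{main}}]
Let $d\leq 8$. We apply \eqref{obstruction} to any line if $d\leq 4$, and to a tangent line if $d=6$. If $d=8$, we use a line on which the equation of $D$ vanishes along a divisor $2p+2q$, possibly with $p=q$. The octics that admit such a line form a closed set, as it is the image of a projective incidence variety. By Pl\"ucker's formulas a general octic has bitangents, so this set contains every octic.

Now let $d=2m$ with $m\geq 5$, and let $C=C_1+\dots+C_m$ be a union of lines, no three of them concurrent. The complement of five such lines is hyperbolic by a classical theorem (see \cite{gre77}, or \cite[Section 1]{duv17} for a short proof), so $C$ is a barrier. Conditions (b) and (c) of Lemma \ref{puncture} are clear, and the lemma provides a form $s$ of degree $d$. The nodes of $C$ are independent: the union of $C-C_i-C_j$ with a general conic passes through all of them except $C_i\cap C_j$. If $H$ is a line, then $K_{\bP^2}+C-2H\sim(m-5)H$ is nef. By Proposition \ref{smooth} with $S=Z(s)$, there is a smooth hyperbolic curve $C'$ of degree $m$ such that $C'\setminus Z(s)$ is a barrier. Lemma \ref{cover} gives the required cover.
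\qed
\end{emp}

\begin{emp}[\textit{Proof of Theorem \ref{main2}}]
For $N\geq1$, let $E\sim T-NF$ be the negative section. Suppose that the cover with branch curve $D$ is hyperbolic. Since $D$ embeds in the cover, it has no rational component. So $D\to\bP^1$ is finite and ramified, and some fiber is tangent to $D$. For this fiber \eqref{obstruction} gives $b-2>4$, that is, $b\geq 8$. If $N=0$, the other ruling gives $a\geq 8$. If $N\geq 1$, then \eqref{obstruction} gives $a=(D\cdot E)>4$, that is, $a\geq 6$.

Conversely, assume the inequalities, and put $\alpha=a/2$ and $\beta=b/2$. Take $\beta$ general sections in $|T|$. For $N=0$ they are disjoint. For $N\geq 1$ they are the graphs, in the total space $\bF_N\setminus E$ of $\cO_{\bP^1}(N)$, of general binary forms $q_1,\dots,q_\beta$ of degree $N$. The differences $q_i-q_j$ with $i<j$ have simple zeros, and no two of them share a zero. In either case, the union of the sections is nodal and meets every fiber in at least $\beta-1\geq 3$ points. Add $\alpha\geq 3$ general fibers, and call the resulting nodal curve $C=\sum C_i$.

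By Picard's theorem, an entire curve avoiding $C$ would lie in a fiber. It would avoid three points there, which is impossible. So $C$ is a barrier. Each fiber in $C$ meets $\beta\geq4$ other components. Each section meets $\alpha\geq 4$ others if $N=0$, and $\alpha+\beta-1$ others if $N\geq 1$. As $|F|$ and $|T|$ are base point free, Lemma \ref{puncture} applies.

To check independence, let $p\in C_i\cap C_j$ be a node. It suffices to find $B\in|C_i+C_j|$ through all points of $C_i\cap C_j$ except $p$, for then $B+C-C_i-C_j$ passes through all nodes except $p$. If $C_i\cap C_j=\{p\}$, take $B$ general. Otherwise $C_i$ and $C_j$ are sections and $N\geq 2$. Then take for $B$ the sum of $E$, the $N-1$ fibers through the other points of $C_i\cap C_j$, and a general member of $|F+T|$.

Finally, $H=F+T$ is very ample and $K_{\bF_N}\sim(N-2)F-2T$, so
\[
K_{\bF_N}+C-2H\sim(\alpha+N-4)F+(\beta-4)T
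\]
is nef. Proposition \ref{smooth} and Lemma \ref{cover} conclude the proof as before.
\qed
\end{emp}

\begin{rem}
\begin{enumerate}[label=(\alph*)]
\item With $S=\emptyset$, Proposition \ref{smooth} produces smooth plane curves of every degree $m\geq 5$ with Brody hyperbolic complement. Their existence is due to Zaidenberg \cite{zai89}.
\item The construction works for cyclic covers of any degree $e\geq2$. In Lemma \ref{puncture}, replace $2$ by $e$. In Lemma \ref{cover}, use the covers $w^e=P^e+s_n/n$, and replace $w+P$ by $w-\zeta P$ for an $e$-th root of unity $\zeta\neq 1$. On $\bP^2$ with $\deg P=m\geq5$, the substitution $w=u^m$ then gives a smooth surface of degree $em$ in $\bP^3$. It is finite over a hyperbolic cover, and so is hyperbolic. This recovers \cite[Theorem 5.3]{liu18}.
\end{enumerate}
\end{rem}

\end{document}
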